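\documentclass[11pt,a4paper]{amsart}
\usepackage[scale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{MainTeo}{Main Theorem}
\newtheorem{Teo}{Theorem}
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}

\newcommand{\calm}{\mathcal{M}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}^3}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\lext}{\mathcal{E}\mathit{xt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\Quot}{Quot}
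\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\coker}{coker}

\title[Components of moduli spaces of rank 2 sheaves]
{Components of the moduli spaces of rank 2 sheaves on $\PP$:
short proofs of three theorems of Almeida, Jardim and Tikhomirov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three main theorems of Almeida, Jardim and
Tikhomirov on the moduli spaces $\calm(c_1,c_2,c_3)$ of semistable rank 2
sheaves on $\PP$. These theorems produce irreducible components by
elementary transformations along points and a line, exhibit rational
components of $\calm(-1,2n,0)$ and $\calm(0,n,0)$, and list the components
of $\calm(-1,2,m)$ for $m=0,2,4$, showing that these spaces are connected.
Our proofs rest on one inequality for tangent spaces, two dimension counts,
and an induction on the third Chern class. The induction proves that
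$\calm(-1,2,m)$ is connected for negative $m$ as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of Maruyama, semistable rank 2 sheaves on the complex projective
space $\PP$ with Chern classes $(c_1,c_2,c_3)$ have a projective moduli scheme
$\calm(c_1,c_2,c_3)$; see \cite{HL}. We write $\calr(c_1,c_2,c_3)$ for its
open subscheme of stable reflexive sheaves. After a twist, one may assume that
$c_1\in\{-1,0\}$.

Reflexive sheaves with small $c_2$ or large $c_3$ were classified in the early
1980s. Hartshorne \cite{Ha} described $\calr(-1,n,n^2)$, Hartshorne and Sols
\cite{HS} described $\calr(-1,2,0)$, and Chang \cite{Ch83,Ch84} treated
$\calr(0,n,n^2-n+2)$ and the cases with $c_2\le3$.

The whole scheme $\calm(c_1,c_2,c_3)$ may have components containing no
reflexive sheaf. A torsion free sheaf $E$ sits in an exact sequence
$$0\to E\to E^{\vee\vee}\to Q_E\to0,\qquad \dim Q_E\le1.$$
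If $Q_E\neq0$, the singularities of $E$ are called \emph{0-dimensional} when
$\dim Q_E=0$, \emph{purely 1-dimensional} when $Q_E$ is pure of dimension 1,
and \emph{mixed} otherwise. For $c_1=0$, components whose generic sheaf is of
one of these kinds were constructed by Jardim, Markushevich and Tikhomirov
\cite{JMT}, by Ivanov and Tikhomirov \cite{IT}, and by Ivanov \cite{Iv}.
Almeida, Jardim and Tikhomirov \cite{AJT} dealt with both parities of $c_1$
and proved three main theorems. The purpose of this paper is to give simpler
proofs of all three. We state them in the slightly stronger form that our
arguments provide.

The first theorem is a general construction of components.

\begin{MainTeo}\label{main1}
Let $e\in\{-1,0\}$, and let $R$ be a generically smooth irreducible component
of $\calr(e,n,m)$, of dimension $d$.
\begin{itemize}
\item[(i)] For every $s\ge1$ there is a generically smooth irreducible
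component
$$\rT(R,s)\subset\calm(e,n,m-2s)$$
of dimension $d+4s$. Its generic sheaf $E$ has $[E^{\vee\vee}]\in R$ and
$Q_E\simeq\calo_S$, where $S$ consists of $s$ distinct points.
\item[(ii)] For every $r\ge2+e$ and $s\ge0$ there is a generically smooth
irreducible component
$$\rX(R,r,s)\subset\calm(e,n+1,m+2+e-2r-2s)$$
of dimension $d+4s+2r+5-e$. Its generic sheaf $E$ has $[E^{\vee\vee}]\in R$
and $Q_E\simeq\calo_S\oplus\calo_l(r)$, where $l$ is a line and $S$ consists
of $s$ distinct points outside $l$.
\end{itemize}
\end{MainTeo}

If $R$ is nonsingular of the expected dimension $d=8n-3+2e$, the two
dimensions are $8n-3+2e+4s$ and $8n+4s+2r+2+e$. Thus this statement contains
\cite[Main Theorem 1]{AJT}.

The second theorem concerns rationality. In it, \emph{rational component}
means a rational, generically smooth (hence generically reduced) irreducible
component, and the singularities are those of its generic sheaf.

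\begin{MainTeo}\label{main2}\leavevmode
\begin{itemize}
\item[(i)] For $n\ge1$, the scheme $\calm(-1,2n,0)$ has a rational component
with 0-dimensional singularities, one with purely 1-dimensional singularities,
and at least $2n(n-1)$ with mixed singularities.
\item[(ii)] The scheme $\calm(0,n,0)$ has a rational component with
0-dimensional singularities if $n\ge2$, one with purely 1-dimensional
singularities if $n\ge3$, and at least $\frac{n(n-3)}2+1$ with mixed
singularities if $n\ge4$.
\end{itemize}
\end{MainTeo}

The corresponding counts in \cite[Main Theorem 2]{AJT} are $2(n^2-n-1)$ and
$\frac{n(n-3)}2$. The third theorem treats the case $(c_1,c_2)=(-1,2)$.

\begin{MainTeo}\label{main3}
The scheme $\calm(-1,2,m)$ is nonempty exactly when $m$ is even and $m\le4$,
and it is then connected. Moreover:
\begin{itemize}
\item[(i)] $\calm(-1,2,4)$ has one irreducible component, of dimension $11$;
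\item[(ii)] $\calm(-1,2,2)$ has exactly two, of dimensions $11$ and $15$;
\item[(iii)] $\calm(-1,2,0)$ has exactly four, of dimensions $11$, $11$, $15$
and $19$.
\end{itemize}
All seven components are rational.
\end{MainTeo}

For $m=0,2,4$ this is \cite[Main Theorem 3]{AJT}. Parts of it have other
proofs. Schmidt \cite{Sch} obtained (i) using tilt stability. Almeida, Jardim
and Oliveira \cite{AJO} recently reproved (ii) using spectra, moduli of stable
pairs and Hilbert schemes of curves. The number of components in (iii) was
first found by Zavodchikov, after work of Meseguer, Sols and Str\o mme
\cite{MSS}; see the account in \cite[Section 9]{AJT}.

The families $\rT$ and $\rX$ are those of \cite{JMT,IT,AJT}, and the use of
symmetric products to prove their rationality is taken from \cite{AJT}. The
simplification lies in the following three steps.

First, the papers just mentioned compute $\Ext^2(E,E)$ through the
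local-to-global spectral sequence and deduce the dimension of $\Ext^1(E,E)$.
We bound $\Ext^1(E,E)$ directly by one diagram chase
(Proposition \ref{tangent}). It needs no hypothesis on
$\Ext^2(E^{\vee\vee},E^{\vee\vee})$, so it serves for Main Theorems
\ref{main1} and \ref{main2} at once. A comparison of this kind for finite
length quotients of a rigid bundle is made by Ricolfi \cite{Ri}, and the
vanishing that we use along the line appears, for $e=0$, among the conditions
imposed in \cite{Iv}.

Second, \cite{AJT} analyses the special families in $\calm(-1,2,m)$ one by
one and places them in components by explicit deformations. We enlarge $E$
only by the finite length part of $Q_E$. The resulting sheaf has homological
dimension at most 1, and two dimension counts then cover all cases. One of
them presents a Quot scheme as a zero locus. Almeida, Bignami, Jardim and
Ricolfi \cite{ABJR} use this device for the reflexive sheaves with $c_2=1$;
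here it is important to apply it to non-reflexive sheaves too.

Third, we prove connectedness by descending induction on $m$, without
degenerating pairs of lines or conics. The induction follows the pattern of
Fogarty's argument \cite{Fo} for Hilbert schemes of points; see \cite{ABJR}
for the connectedness of Quot schemes of points and of $\calm(-1,1,m)$. Vector
bundles are handled by a version for sheaves of the classical degeneration to
the cone over a hyperplane section.

Section \ref{prelim} lists the results that we quote and proves the tangent
space bound. No result of \cite{AJT} is used, and the only classification
results quoted concern reflexive sheaves. Main Theorems \ref{main1} and
\ref{main2} are proved in Sections \ref{construction} and \ref{rational}.
Section \ref{nonreflexive} describes the non-reflexive sheaves in
$\calm(-1,2,m)$. The components of these spaces are found in Section
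\ref{components}, and Section \ref{connected} proves connectedness.

\section{Preliminary computations}\label{prelim}

We write $\calo$ for $\calo_{\PP}$, and $\hom$, $\ext^i$ for the dimensions of
$\Hom$, $\Ext^i$. The locus where a sheaf $E$ is not locally free is
$\sing(E)$. It has dimension at most 1 if $E$ is torsion free, and is finite
if $E$ is reflexive.

A rank 2 reflexive sheaf with $c_1\in\{-1,0\}$ is stable if and only if it is
$\mu$-stable, if and only if it has no nonzero section. For rank 2 sheaves
with odd $c_1$, semistability is equivalent to $\mu$-stability. A torsion free
sheaf is $\mu$-stable if and only if its double dual is.

For a rank 2 sheaf $F$ with $c_1=e\in\{-1,0\}$, Riemann--Roch reads
\begin{equation}\label{RR}
2\chi(F)=4+2e-(4+e)c_2(F)+c_3(F).
\end{equation}
In particular $c_3\equiv ec_2\pmod 2$. If $E\subset F$ and $F/E$ has Hilbert
polynomial $at+b$, then
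\begin{equation}\label{chern}
c_1(E)=e,\qquad c_2(E)=c_2(F)+a,\qquad c_3(E)=c_3(F)+(4+e)a-2b.
\end{equation}

At a stable sheaf $E$, the moduli scheme has tangent space $\Ext^1(E,E)$ and
dimension at least $\ext^1(E,E)-\ext^2(E,E)$ \cite[Corollary 4.5.2]{HL}. By
stability and Serre duality, $\hom(E,E)=1$ and $\ext^3(E,E)=0$. So this
difference is $1-\chi(E,E)$, which equals $8c_2-3+2e$ by Riemann--Roch. Hence
\begin{equation}\label{eleven}
\text{every irreducible component of $\calm(-1,2,m)$ has dimension at least
$11$.}
\end{equation}
A universal family exists \'etale locally on the stable locus. In rank 2 it
exists globally there if $c_1$ or $\chi$ is odd
\cite[Corollary 4.3.5 and Theorem 4.6.5]{HL}.

We quote the following classical facts about reflexive sheaves.

\begin{Teo}\label{known}\leavevmode
\begin{itemize}
\item[(a)] \cite[Proposition 2.6, Corollary 3.3, Theorem 8.2]{Ha}
A stable rank 2 reflexive sheaf $F$ with $c_1=-1$ has $c_2\ge1$ and
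$c_3\le c_2^2$, and $c_3$ is the length of $\lext^1(F,\calo)$. In particular
$c_3\ge0$, with equality exactly when $F$ is locally free.
\item[(b)] \cite[Section 9]{Ha}
For $n\ge1$, the scheme $\calr(-1,n,n^2)$ is nonsingular, irreducible and
rational. For $n=1,2$ its dimension is $3$ and $11$ respectively, and each of
its sheaves has a resolution
$$0\to\calo(-n-1)\to\calo(-1)^{2}\oplus\calo(-n)\to F\to0.$$
\item[(c)] \cite{HS}, \cite[Section 2]{Ch84}
The schemes $\calr(-1,2,0)$, $\calr(-1,2,2)$ and $\calr(0,2,2)$ are
nonsingular, irreducible and rational, of dimensions $11$, $11$ and $13$.
\end{itemize}
\end{Teo}

Let $F$ be a torsion free sheaf of rank 2 with $c_1=e\in\{-1,0\}$. We call a
quotient $F\onto Q$ \emph{admissible} if $F$ is locally free along the support
of $Q$ and one of the following holds. In each case we define a number
$\delta$.
\begin{itemize}
\item[(T)] $Q=\calo_S$, where $S$ consists of $s$ distinct points. Put
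$\delta=4s$.
\item[(X)] $Q=\calo_S\oplus\calo_l(r)$, where $r\ge2+e$, $l$ is a line with
$F|_l\simeq\calo_l\oplus\calo_l(e)$, and $S$ consists of $s\ge0$ distinct
points outside $l$. Put $\delta=4s+2r+5-e$.
\end{itemize}

\begin{Prop}\label{tangent}
If $E$ is the kernel of an admissible quotient $F\onto Q$, then
$$\ext^1(E,E)\le\ext^1(F,F)+\delta.$$
\end{Prop}

\begin{proof}
The sequence $0\to E\to F\to Q\to0$ gives an exact sequence
$$\Hom(E,Q)\to\Ext^1(E,E)\to\Ext^1(E,F)\xrightarrow{\ \beta\ }\Ext^1(E,Q).$$
It suffices to show that $\hom(E,Q)\le\delta$ and
$\dim\ker\beta\le\ext^1(F,F)$.

From $0\to\Hom(Q,Q)\to\Hom(F,Q)\to\Hom(E,Q)\to\Ext^1(Q,Q)$ we get
$$\hom(E,Q)\le\hom(F,Q)-\hom(Q,Q)+\ext^1(Q,Q).$$
The right side is a sum over the connected components of the support of $Q$.
A point contributes $2-1+3=4$. The line contributes $(2r+2-e)-1+4$, because
$\Ext^1(\calo_l,\calo_l)=\h^0(N_{l/\PP})$. The total is $\delta$.

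Next, consider the commutative diagram with exact top row
$$\xymatrix{
\Ext^1(F,F)\ar[r]&\Ext^1(E,F)\ar[r]\ar[d]^{\beta}&\Ext^2(Q,F)\ar[d]^{\gamma}\\
&\Ext^1(E,Q)\ar[r]&\Ext^2(Q,Q).}$$
If $\gamma$ is injective, then $\ker\beta$ lies in the image of $\Ext^1(F,F)$
and we are done. Since $F$ is locally free at $S$, we have
$\Ext^2(\calo_S,F)=0$. This settles case (T).

In case (X), put $L=\calo_l(r)$. We must show that
$\Ext^2(L,F)\to\Ext^2(L,L)$ is injective. The Koszul resolution of $L$ gives
$\lext^2(L,N)\simeq N|_l(2-r)$, naturally in the coherent sheaf $N$. We
therefore have natural maps
$$\Ext^2(L,N)\to\h^0(N|_l(2-r)).$$
For $N=F$ this map is an isomorphism, because $\lext^i(L,F)=0$ for $i<2$. So
it is enough that $\h^0(F|_l(2-r))\to\h^0(L(2-r))$ be injective. The kernel of
$F|_l\onto L$ is $\calo_l(e-r)$, so the kernel of this last map is
$\h^0(\calo_l(e+2-2r))$. It vanishes since $r\ge2+e>0$.
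\end{proof}

\section{Components with 0-dimensional, 1-dimensional and mixed singularities}
\label{construction}

We first parametrize the admissible quotients. Fix $s$, and in case (X) also
$r$. Let $U$ be an irreducible quasi-projective variety carrying a flat family
$(F_u)_{u\in U}$ of $\mu$-stable rank 2 sheaves with Chern classes $(e,n,m)$.
They need not be reflexive.

The quotients $F_u\onto\calo_p$ with $p\notin\sing(F_u)$ form a
$\mathbb P^1$-bundle $P$ over an open subset of $U\times\PP$. The admissible
quotients $F_u\onto\calo_l(r)$ form a dense open subset $P'$ of a
$\mathbb P^{2r+1-e}$-bundle, with fibres $\mathbb P\Hom(F_u,\calo_l(r))$, over
an open subset of $U\times\Gr(2,4)$. The latter open subset surjects onto $U$
by the Grauert--M\"ulich theorem \cite[Theorem 3.1.2]{HL}, which says that
$F_u|_l\simeq\calo_l\oplus\calo_l(e)$ for a general line $l$. Both bundles are
projectivizations of vector bundles, so
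\begin{equation}\label{bir}
\text{$P$ and $P'$ are birational over $U$ to $U\times\Aff^4$ and
$U\times\Aff^{2r+5-e}$.}
\end{equation}

Take the fibre product over $U$ of $s$ copies of $P$, together with one copy
of $P'$ in case (X). Let $W(U)$ be its open subset where the quotients have
pairwise disjoint supports. It is smooth over $U$ with irreducible fibres of
dimension $\delta$. Hence it is an irreducible variety of dimension
$\dim U+\delta$.

A point of $W(U)$ is an admissible quotient $F_u\onto Q$ with an ordering of
$S$. The kernels form a flat family of $\mu$-stable sheaves. By \eqref{chern}
they define a morphism
$$\Phi:W(U)\to\calm,$$
where $\calm=\calm(e,n,m-2s)$ in case (T) and
$\calm=\calm(e,n+1,m+2+e-2r-2s)$ in case (X).

\begin{proof}[Proof of Main Theorem \ref{main1}]
Choose $U$ \'etale over an open subset of $R$ along which $\calr(e,n,m)$ is
smooth, and carrying a universal family. Then $\dim U=\ext^1(F_u,F_u)=d$ for
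all $u$. Since $F_u$ is reflexive and has only scalar automorphisms, a kernel
$E$ determines both $F_u\simeq E^{\vee\vee}$ and the quotient
$F_u\onto Q\simeq Q_E$. Thus $\Phi$ has finite fibres, and the closure of its
image is irreducible of dimension $d+\delta$. This closure does not depend on
$U$; call it $\rT(R,s)$ or $\rX(R,r,s)$.

By Proposition \ref{tangent}, the tangent space of $\calm$ at each point of
the image has dimension at most $d+\delta$. So $\calm$ is smooth of dimension
$d+\delta$ at these points, and the closure is an irreducible component.
\end{proof}

\section{Series of rational components}\label{rational}

Call an irreducible component $R$ of $\calr(e,n,m)$ \emph{good} if it is
generically smooth and rational, and some dense open subset of it carries a
universal family. All the schemes in Theorem \ref{known}(b),(c) are good.
Indeed $c_1$ is odd, except for $\calr(0,2,2)$, where $\chi=-1$ by \eqref{RR}.

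\begin{Prop}\label{rat}
If $R$ is good, then $\rT(R,s)$ and $\rX(R,r,s)$ are rational.
\end{Prop}

\begin{proof}
In the preceding proof we may take $U$ open in $R$. Then $\Phi$ induces an
injective morphism on the quotient $W(U)/\mathfrak S_s$ by the symmetric
group. In characteristic zero, this morphism is birational onto the component.
By \eqref{bir}, the quotient is birational to $U\times\Sym^s(\Aff^4)$ in case
(T), and to $U\times\Sym^s(\Aff^4)\times\Aff^{2r+5-e}$ in case (X). Symmetric
powers of affine spaces are rational by a theorem of Mattuck \cite{Mat}.
\end{proof}

We need one more series of good components. It is known from
\cite{Ch83,Ch84,Sch}, and the description below is the one found in
\cite{Sch}. The part that we need has a direct proof.

\begin{Lema}\label{even}
For $n\ge3$, the scheme $\calr(0,n,n^2-n+2)$ has a good component.
\end{Lema}

\begin{proof}
We use the cokernels $F$ of general maps $\alpha:A\to B$, where
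$$\begin{array}{lll}
A=\calo(-3),&B=\calo(-1)^3&\text{if }n=3,\\[2pt]
A=\calo(-2)\oplus\calo(-n),&B=\calo(-1)^3\oplus\calo(1-n)&\text{if }n\ge4.
\end{array}$$
We check below that $\alpha$ drops rank at only finitely many points, so that
$F$ is reflexive. Its Chern classes are then $(0,n,n^2-n+2)$, and it is stable
because $\h^0(F)=0$.

Up to sign, the Kodaira--Spencer map of this family is the composition
$$\Hom(A,B)\to\Hom(A,F)\to\Ext^1(F,F).$$
Both arrows are onto: we have $\Ext^1(A,A)=0$, and $\Ext^1(B,F)=0$ because
$\h^1(F(t))=0$ for all $t$. As the parameter space is smooth, the sheaves $F$
fill a smooth irreducible open subset of the moduli scheme. Let $R$ be its
closure in $\calr(0,n,n^2-n+2)$.

If $n=3$, then $\alpha$ is a triple of quadrics, and it drops rank at their
eight common zeros. The sheaf $F$ depends only on the net spanned by the
quadrics. It also determines this net, which consists of the quadrics through
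$\sing(F)$. So the general $F$ are parametrized bijectively by an open subset
of $\Gr(3,10)$.

If $n\ge4$, then $\Hom(\calo(-2),\calo(1-n))=0$, so
$\alpha=\left(\begin{smallmatrix}\lambda&f\\0&h\end{smallmatrix}\right)$.
Here $\lambda:\calo(-2)\to\calo(-1)^3$ vanishes at one point $p$, and $h$
defines a plane $V$ not containing $p$. The sheaf $G=\coker\lambda$ lies in
$\calr(-1,1,1)$, and $F$ is the extension
$$0\to G\to F\to\calo_V(1-n)\to0$$
whose class is the image $\bar f$ of $f$ in
$\Ext^1(\calo_V(1-n),G)=\h^0(G|_V(n))$. Every class arises from some $f$. The
rank 2 bundle $G|_V(n)$ is globally generated, so a general $\bar f$ has
finitely many zeros. The map $\alpha$ drops rank only at these zeros and at
$p$. The sheaf $F$ determines the extension up to a scalar, since $G(1)$ is
the subsheaf of $F(1)$ generated by its global sections. So the general $F$
are parametrized bijectively by the triples $(G,V,\CC\bar f)$. These form an
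open subset of a projectivized vector bundle over an open subset of
$\calr(-1,1,1)\times(\PP)^\vee$.

In both cases the parameter variety is rational, and over a dense open subset
of it we can choose $\alpha$ to depend regularly on the parameters. This gives
a family whose classifying morphism to $R$ is injective and dominant, hence
birational. Therefore $R$ is good.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
Apply Main Theorem \ref{main1} and Proposition \ref{rat} to a good component
$R$ with the following data.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
\text{space}&\text{Chern classes of }R&\text{component}&\text{parameters}\\
\hline
\calm(-1,2n,0),\ n\ge1&(-1,\,2n,\,4n^2)&\rT(R,s)&s=2n^2\\
\calm(-1,2n,0),\ n\ge1&(-1,\,2n-1,\,(2n-1)^2)&\rX(R,r,s)&r+s=2n(n-1)+1\\
\calm(0,2,0)&(0,2,2)&\rT(R,s)&s=1\\
\calm(0,n,0),\ n\ge3&(0,\,n,\,n^2-n+2)&\rT(R,s)&s=\frac{n(n-1)}2+1\\
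\calm(0,3,0)&(0,2,2)&\rX(R,r,s)&r=2,\ s=0\\
\calm(0,n,0),\ n\ge4&(0,\,n-1,\,n^2-3n+4)&\rX(R,r,s)&r+s=\frac{n(n-3)}2+3
\end{array}$$
The components $\rT$ have 0-dimensional singularities. The components $\rX$
have purely 1-dimensional singularities for $s=0$ and mixed ones for $s\ge1$.
The condition $r\ge2+e$ allows $0\le s\le2n(n-1)$ in the second row, and
$0\le s\le\frac{n(n-3)}2+1$ in the last. Within each of these rows, different
values of $s$ give different dimensions, hence different components.
\end{proof}

\section{Description of the non-reflexive sheaves in $\calm(-1,2,m)$}
\label{nonreflexive}

From now on we write $\calm_m=\calm(-1,2,m)$ and $\calr_m=\calr(-1,2,m)$. By
\eqref{RR} we may assume that $m$ is even. We introduce two subsets of
$\calm_m$:
\begin{itemize}
\item $\call_m$, where $Q_E$ is nonzero and pure of dimension 1;
\item $\cald_m$, where $Q_E$ has a nonzero subsheaf of finite length.
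\end{itemize}
Thus $\calm_m=\calr_m\sqcup\call_m\sqcup\cald_m$. We put
$\caln_m=\calr_m\sqcup\call_m$.

For $[E]\in\calm_m$, let $E'\subset E^{\vee\vee}$ be the preimage of the
largest finite length subsheaf of $Q_E$. By \eqref{chern},
\begin{equation}\label{hull}
[E']\in\caln_{m+2k},\qquad\text{where }k=\operatorname{length}(E'/E).
\end{equation}

\begin{Lema}\label{D}
The set $\cald_m$ is closed in $\calm_m$. It is nonempty and connected if
$\calm_{m+2}$ is.
\end{Lema}

\begin{proof}
A sheaf belongs to $\cald_m$ exactly when it has colength 1 in a sheaf from
$\calm_{m+2}$. Let $\mathbf E$ be the universal sheaf on
$\PP\times\calm_{m+2}$. The length 1 quotients of its members are parametrized
by the projective scheme $\mathbf P(\mathbf E)=\operatorname{Proj}\Sym\mathbf E$.
Taking kernels gives a morphism $\mathbf P(\mathbf E)\to\calm_m$ with image
$\cald_m$, which is therefore closed. The map
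$\mathbf P(\mathbf E)\to\PP\times\calm_{m+2}$ is proper and its fibres are
nonempty projective spaces. This gives the second assertion.
\end{proof}

By Theorem \ref{known}(b), a sheaf $G$ in $\calr(-1,1,1)$ is the cokernel of a
map $(x_1,x_2,x_3):\calo(-2)\to\calo(-1)^3$. As $G$ is reflexive, the linear
forms $x_i$ are independent. Let $p$ be their common zero. Restricting to a
line $l$, we find
\begin{equation}\label{split}
G|_l\simeq\calo_l\oplus\calo_l(-1)\ \text{ if }p\notin l,\qquad
G|_l\simeq\calo_l(-1)^2\oplus\calo_p\ \text{ if }p\in l.
\end{equation}

\begin{Lema}\label{L}
Put $r=1-m/2$. The set $\call_m$ consists of the kernels of the epimorphisms
$G\onto\calo_l(r)$, where $[G]\in\calr(-1,1,1)$ and $l$ is a line. It is
nonempty exactly when $m\le4$. Its part with $p\notin l$ has dimension at most
$11-m$, and its part with $p\in l$ has dimension at most $10-m$.
\end{Lema}

\begin{proof}
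Let $[E]\in\call_m$. Since $c_2(E^{\vee\vee})\ge1$, formula \eqref{chern}
shows that $c_2(E^{\vee\vee})=1$ and that $Q_E$ has multiplicity 1. Being
pure, $Q_E$ is a line bundle on a line. Theorem \ref{known}(a) and parity give
$c_3(E^{\vee\vee})=1$, and then $Q_E$ has degree $r$ by \eqref{chern}.
Conversely, every such kernel lies in $\call_m$.

By \eqref{split}, epimorphisms exist exactly when $r\ge-1$. The pairs $(G,l)$
with $p\notin l$ form a family of dimension 7, with
$\hom(G,\calo_l(r))=2r+3$. Those with $p\in l$ form a family of dimension 5,
with $\hom(G,\calo_l(r))=2r+4$. Proportional maps have the same kernel, so the
dimensions are at most $2r+9=11-m$ and $2r+8=10-m$.
\end{proof}

By Theorem \ref{known}(a) and Lemma \ref{L}, $\caln_m$ is empty for $m>4$.
Hence \eqref{hull} gives
\begin{equation}\label{empty}
\calm_m=\emptyset\ \text{ for }m>4,\qquad\text{and}\qquad\cald_4=\emptyset.
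\end{equation}

The next two lemmas show that the finite length quotient $E'/E$ can be moved
to general position when $m\ge0$.

\begin{Lema}\label{fibres}
Let $[F]\in\caln_m$, and let $\nu(x)=\dim(F\otimes\calo_x)$ be the dimension
of the fibre of $F$ at a point $x$. Then $F$ has homological dimension at most
1, and:
\begin{itemize}
\item[(i)] if $m=4$, then $\nu\le3$ everywhere;
\item[(ii)] if $m=2$, then $\nu\le4$ everywhere, and $\nu\le3$ outside a
finite set.
\end{itemize}
\end{Lema}

\begin{proof}
Reflexive sheaves on $\PP$ have homological dimension at most 1, and
$\calo_l(r)$ has homological dimension 2. So the first assertion follows from
Lemma \ref{L}.

(i) We show that $F$ is a quotient of $\calo(-1)^2\oplus\calo(-2)$. For
reflexive $F$ this is Theorem \ref{known}(b). Otherwise
$F=\ker(G\onto\calo_l(-1))$. After a change of basis, the composition
$\calo(-1)^3\to G\to\calo_l(-1)$ is $(0,0,1)$. Then $F$ is the cokernel of
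$$(x_1,x_2,x_3):\calo(-2)\to\calo(-1)^2\oplus\mathcal I_l(-1).$$
The nonzero linear form $x_3$ vanishes on $l$, so $\mathcal I_l=(x_3,y)$ for a
linear form $y$. In the cokernel, the generator $x_3$ of the last summand lies
in the image of $\calo(-1)^2$. Thus $\calo(-1)^2$ and $y$ generate $F$.

(ii) Suppose that $F$ is reflexive. Then $\nu=2$ outside a finite set. A
minimal free resolution of the stalk $F_x$ shows that $\lext^1(F,\calo)_x$
needs $\nu(x)-2$ generators. Hence $\nu(x)-2\le c_3(F)=2$. Otherwise
$F=\ker(G\onto\calo_l)$. For $x\in l$ we have the exact sequence
$$\CC^2\simeq\operatorname{Tor}_1(\calo_l,\calo_x)\to F\otimes\calo_x\to
G\otimes\calo_x\to\CC\to0.$$
So $\nu(x)\le\dim(G\otimes\calo_x)+1$ for every $x$. The right side is 4 at
$p$ and 3 elsewhere.
\end{proof}

Write $\Quot^k(F)$ for the scheme of quotients of $F$ of length $k$.

\begin{Lema}\label{quot}
Let $[F]\in\caln_m$, where $(m,k)$ is $(2,1)$, $(4,1)$ or $(4,2)$. Then the
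admissible quotients are dense in $\Quot^k(F)$.
\end{Lema}

\begin{proof}
We show that every component of $\Quot^k(F)$ has dimension at least $4k$,
while the non-admissible quotients form a set of dimension less than $4k$.

By Lemma \ref{fibres} there is an exact sequence $0\to A\to B\to F\to0$ with
$B=\calo(-t)^b$ and $A$ locally free of rank $b-2$. We claim that
$\Quot^k(B)$ has pure dimension $k(b+2)$. It is covered by the open sets of
quotients supported in the complement $\Aff^3$ of a plane. Such a quotient,
together with a basis, amounts to three commuting $k\times k$ matrices and $b$
vectors which generate $\CC^k$ under their action. For $k\le2$ the commuting
triples are the triples $(a_iI+a_i'X)_{i=1,2,3}$, with scalars $a_i,a_i'$ and
a matrix $X$. So each of our open sets is irreducible. The quotients supported
at $k$ distinct points form an open subset of it of dimension $k(3+b-1)$,
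which proves the claim.

A quotient $B\onto Z$ factors through $F$ exactly when $A\to Z$ vanishes. Thus
$\Quot^k(F)$ is the zero locus in $\Quot^k(B)$ of a section of the vector
bundle with fibres $\Hom(A,Z)$, whose rank is $k(b-2)$. This gives the lower
bound $k(b+2)-k(b-2)=4k$.

The length 1 quotients at a point $x$ form a space $\mathbb P^{\nu(x)-1}$.
Since $\dim\sing(F)\le1$, Lemma \ref{fibres} shows that the non-admissible
ones form a set of dimension at most $\max(1+2,\,0+3)=3$. This settles $k=1$.

Let $k=2$, so that $\nu\le3$. The non-admissible quotients supported at two
points form a set of dimension at most $3+4=7$. A quotient supported at one
point $x$ is isomorphic either to $\calo_x^2$ or to $\calo_\xi$, for a
subscheme $\xi$ of length 2. Those of the first kind form a Grassmannian of
dimension $2\nu(x)-4$. For the second kind, $\xi$ varies in a $\mathbb P^2$,
we have $\hom(F,\calo_\xi)\le2\nu(x)$, and the 2-dimensional group
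$\operatorname{Aut}(\calo_\xi)$ acts freely on the epimorphisms. So the
quotients supported at $x$ form a set of dimension at most $2\nu(x)$. Letting
$x$ vary, we get at most $3+4=7$ outside $\sing(F)$, and at most $1+6=7$ over
$\sing(F)$. All these numbers are less than 8.
\end{proof}

\section{Irreducible components of $\calm(-1,2,m)$ for $m=4,2,0$}
\label{components}

We can now prove items (i)--(iii) of Main Theorem \ref{main3}.

\begin{Teo}\label{list}
Put $\rX=\rX(\calr(-1,1,1),1,0)$. The decompositions into irreducible
components are
$$\calm_4=\overline{\calr_4},\qquad
\calm_2=\overline{\calr_2}\cup\rT(\calr_4,1),\qquad
\calm_0=\overline{\calr_0}\cup\rX\cup\rT(\calr_2,1)\cup\rT(\calr_4,2).$$
These components are rational. In the order written, their dimensions are
$11$; then $11$, $15$; then $11$, $11$, $15$, $19$.
\end{Teo}

\begin{proof}
By Theorem \ref{known}, Main Theorem \ref{main1} and Proposition \ref{rat},
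the listed sets are rational irreducible components of the stated dimensions.
They are distinct: the only two of equal dimension in the same space are
$\overline{\calr_0}$ and $\rX$, and the generic sheaf of $\rX$ is not
reflexive. It remains to show that they cover $\caln_m$ and $\cald_m$.

The set $\caln_m$ is open by Lemma \ref{D}. By \eqref{eleven}, the complement
in it of any subset of dimension at most 10 is dense. We apply this with Lemma
\ref{L}. For $m=2,4$ we find that $\calr_m$ is dense in $\caln_m$; in
particular $\caln_m$ is irreducible. For $m=0$ we find that $\calr_0$ together
with the part of $\call_0$ where $p\notin l$ is dense in $\caln_0$. That part
lies in $\rX$, since its quotients are admissible by \eqref{split}.

Now let $[E]\in\cald_m$ with $m\ge0$. Take $E'$ and $k\ge1$ as in
\eqref{hull}, and put $m'=m+2k$. By \eqref{empty}, the pair $(m',k)$ is
$(2,1)$, $(4,1)$ or $(4,2)$. Taking kernels defines a morphism
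$\Quot^k(E')\to\calm_m$. So by Lemma \ref{quot}, $[E]$ is a limit of kernels
of admissible quotients of $E'$. These kernels lie in $\Phi(W(U))$, where we
use the construction of Section \ref{construction} in case (T), with $s=k$ and
$U=(\caln_{m'})_{\mathrm{red}}$. The variety $W(U)$ is irreducible and
contains $W(\calr_{m'})$ as a nonempty open subset. Hence
$[E]\in\rT(\calr_{m'},k)$.
\end{proof}

\section{Connectedness of $\calm(-1,2,m)$}\label{connected}

In view of Lemma \ref{D}, our task is to join every point of $\calm_m$ to
$\cald_m$. Two degenerations suffice.

\begin{Lema}\label{line}
If $m\le2$, every point of $\call_m$ lies on an irreducible subvariety of
$\calm_m$ which meets $\cald_m$.
\end{Lema}

\begin{proof}
The point is the kernel of some $G\onto\calo_l(r)$ with $r\ge0$. This map
factors through the bundle $K=G|_l/\text{torsion}$, and the kernel of
$K\onto\calo_l(r)$ is $\calo_l(b)$ with $b=\deg K-r$. By \eqref{split}, $K$
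has a summand $\calo_l(a)$ with $a=\deg K+1>b$.

Every nonzero map $\calo_l(b)\to K$ is injective. So the cokernels of these
maps form a flat family of quotients of $G$ over $\mathbb P\Hom(\calo_l(b),K)$,
which includes the given quotient. Taking kernels in $G$, we obtain a morphism
from this projective space to $\calm_m$. A nonzero map with image in
$\calo_l(a)$ has a cokernel with nonzero torsion, and so yields a point of
$\cald_m$.
\end{proof}

\begin{Lema}\label{cone}
Every point of $\calr_0$ lies on an irreducible curve in $\calm_0$ which is
not contained in $\calr_0$.
\end{Lema}

\begin{proof}
Let $[E]\in\calr_0$, so that $E$ is a vector bundle. A stable rank 2 bundle on
$\PP$ with odd $c_1$ has stable restriction to a general plane
\cite[Theorem 3.2]{Ha}. Choose coordinates $z_0,\dots,z_3$ such that $E|_H$ is
stable for $H=\{z_0=0\}$. The finitely generated graded module
$\Gamma=\bigoplus_j\h^0(E(j))$ is torsion free, hence flat over $\CC[z_0]$.
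Form the base change
$$\Gamma\otimes_{\CC[z_0]}\CC[t,y],\qquad z_0\mapsto ty,\qquad
\deg t=0,\quad\deg y=1.$$
It is flat over $\CC[t,y]$, hence over $\CC[t]$. It therefore defines a flat
family $(E_t)_{t\in\Aff^1}$ on $\PP=\operatorname{Proj}\CC[y,z_1,z_2,z_3]$. We
have $E_1=E$, and for $t\neq0$ the sheaf $E_t$ is the pullback of $E$ by an
automorphism of $\PP$.

The sheaf $E_0$ is associated with $\bar\Gamma\otimes_{\CC}\CC[y]$, where
$$\bar\Gamma=\Gamma/z_0\Gamma\subset\bigoplus_j\h^0(E|_H(j))$$
is a torsion free graded $\CC[z_1,z_2,z_3]$-module with associated sheaf
$E|_H$. So $E_0$ is torsion free. Away from $v=(1:0:0:0)$, it is the pullback
of $E|_H$ under the projection from $v$. Its restriction to a general plane is
thus $\mu$-stable, and so $E_0$ is $\mu$-stable. We obtain a morphism
$\Aff^1\to\calm_0$.

On the chart $y\neq0$, the sheaf $E_0$ is given by the module $\bar\Gamma$. If
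$E_0$ were locally free at $v$, this graded module would be free, and the
stable bundle $E|_H$ would split. Hence $[E_0]\notin\calr_0$.
\end{proof}

\begin{Teo}\label{conn}
For every even $m\le4$, the scheme $\calm_m$ is nonempty and connected.
\end{Teo}

\begin{proof}
We use descending induction on $m$. The scheme $\calm_4$ is irreducible by
Theorem \ref{list}. Let $m\le2$. By induction and Lemma \ref{D}, the set
$\cald_m$ is nonempty and connected. By Lemma \ref{line}, the connected
component $C$ of $\calm_m$ containing $\cald_m$ also contains $\call_m$. It
remains to see that $\calr_m\subset C$.

For $m=2$, the proof of Theorem \ref{list} shows that the irreducible set
$\overline{\calr_2}$ contains the nonempty set $\call_2$; so it lies in $C$.
For $m=0$, Lemma \ref{cone} joins each point of $\calr_0$ to a point of
$\call_0\cup\cald_0$. For $m<0$, the set $\calr_m$ is empty by Theorem
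\ref{known}(a).
\end{proof}

Theorems \ref{list} and \ref{conn}, together with \eqref{empty}, prove Main
Theorem \ref{main3}.

\begin{thebibliography}{99}

\bibitem{ABJR} C. Almeida, N. Bignami, M. Jardim, A. T. Ricolfi,
\emph{Moduli spaces of rank 2 sheaves on $\PP$ via Quot schemes},
arXiv:2611.01961.

\bibitem{AJO} C. Almeida, M. Jardim, L. Oliveira,
\emph{The moduli space of torsion-free sheaves with quasi-maximal third Chern
class}, arXiv:2609.32668.

\bibitem{AJT} C. Almeida, M. Jardim, A. S. Tikhomirov,
\emph{Irreducible components of the moduli space of rank 2 sheaves of odd
determinant on the projective space}, arXiv:1903.00292.

\bibitem{Ch83} M.-C. Chang,
\emph{Stable rank 2 reflexive sheaves on $\PP$ with large $c_3$},
J. Reine Angew. Math. \textbf{343} (1983), 99--107.

\bibitem{Ch84} M.-C. Chang,
\emph{Stable rank 2 reflexive sheaves on $\PP$ with small $c_2$ and
applications}, Trans. Amer. Math. Soc. \textbf{284} (1984), 57--89.

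\bibitem{Fo} J. Fogarty,
\emph{Algebraic families on an algebraic surface},
Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem{Ha} R. Hartshorne,
\emph{Stable reflexive sheaves}, Math. Ann. \textbf{254} (1980), 121--176.

\bibitem{HS} R. Hartshorne, I. Sols,
\emph{Stable rank 2 vector bundles on $\PP$ with $c_1=-1$, $c_2=2$},
J. Reine Angew. Math. \textbf{325} (1981), 145--152.

\bibitem{HL} D. Huybrechts, M. Lehn,
\emph{The geometry of moduli spaces of sheaves}, 2nd ed.,
Cambridge University Press, 2010.

\bibitem{Iv} A. N. Ivanov,
\emph{New series of moduli components of rank 2 semistable sheaves on $\PP$
with singularities of mixed dimension}, arXiv:1903.00772.

\bibitem{IT} A. N. Ivanov, A. S. Tikhomirov,
\emph{Semistable rank 2 sheaves with singularities of mixed dimension on
$\PP$}, J. Geom. Phys. \textbf{129} (2018), 90--98.

\bibitem{JMT} M. Jardim, D. Markushevich, A. S. Tikhomirov,
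\emph{Two infinite series of moduli spaces of rank 2 sheaves on $\PP$},
Ann. Mat. Pura Appl. \textbf{196} (2017), 1573--1608.

\bibitem{Mat} A. Mattuck,
\emph{The field of multisymmetric functions},
Proc. Amer. Math. Soc. \textbf{19} (1968), 764--765.

\bibitem{MSS} J. Meseguer, I. Sols, S. A. Str\o mme,
\emph{Compactification of a family of vector bundles on $\PP$},
18th Scandinavian Congress of Mathematicians, Progr. Math. \textbf{11},
Birkh\"auser, 1981, 474--494.

\bibitem{Ri} A. T. Ricolfi,
\emph{Virtual classes and virtual motives of Quot schemes on threefolds},
arXiv:1906.02557.

\bibitem{Sch} B. Schmidt,
\emph{Rank two sheaves with maximal third Chern character in three-dimensional
projective space}, arXiv:1811.11951.

\end{thebibliography}

\end{document}
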